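\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newenvironment{subproof}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fill}{\operatorname{fill}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Shapes and return times of wandering domains}
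\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pardo-Sim\'on and Sixsmith constructed a wandering domain that lies in a bounded domain for a set of times of density one, and it is now known that no wandering domain has a bounded orbit. We determine exactly what lies between these results. Given any domain $U$, any bounded domain $D$ and any infinite set $\cN\subset\N$, we give necessary and sufficient conditions for $U$ to be a wandering domain of an entire function that visits $D$ precisely at the times in $\cN$. Everything that can occur does so in the Eremenko--Lyubich class, with all iterates univalent on $U$.
\end{abstract}
\maketitle

\section{Introduction}
Given an entire function $f$, we write $f^n$ for its $n$th iterate. The \emph{Fatou set} $F(f)$ is the largest open set on which the iterates form a normal family, and the \emph{Julia set} is $J(f)=\C\setminus F(f)$; see \cite{Ber} for background. The \emph{singular set} $S(f)$ is the closure of the set of critical and finite asymptotic values. The transcendental entire functions for which it is bounded form the \emph{Eremenko--Lyubich class} $\B$.

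A component $U$ of $F(f)$ is a \emph{wandering domain} if the sets $f^n(U)$ lie in pairwise different components. It is \emph{oscillating} if its orbits are unbounded but do not tend to infinity. Polynomials have no wandering domains \cite{Sul}, and neither do entire functions with finite singular set \cite{EL92,GK}. The first example is due to Baker \cite{Bak}, the first oscillating one to Eremenko and Lyubich \cite{EL87}, and the first in $\B$ to Bishop \cite{Bis}; see also \cite{Laz,FJL,MS}. Bounded wandering domains of prescribed shape were constructed in \cite{BT,MRW,EMR}, and certain unbounded ones in \cite{MRW,Uca}. Those constructions do not control the singular set.

It was long unknown whether a wandering domain can have a bounded orbit. Pardo-Sim\'on and Sixsmith \cite[Theorem 1.1]{PS} came close to an example. Let $U$ be a bounded domain that is the interior of its closure, with $\C\setminus\overline U$ connected, and let $(n_j)$, $(m_j)$ be sequences of positive integers with $(m_j)$ strictly increasing. They found an entire function and a bounded domain $D$ such that $U$ wanders, staying in $D$ for $n_1$ steps, outside for $m_1$ steps, in $D$ for $n_2$ steps, and so on. In particular, the visits to $D$ can have density one. In 2026 bounded orbits were shown to be impossible, independently in \cite{DPU,PRW,Ye2}, by the area method of Ye \cite{Ye1}. We settle the question that remains: which domains can wander with which patterns of visits?

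A \emph{curve to infinity} is a continuous map $\gamma\colon[0,1)\to\C$ with $\gamma(t)\to\infty$ as $t\to1$. For $A\subset\C$, let $\Fill(A)$ be the union of $\overline A$ and those components of $\C\setminus\overline A$ that contain no curve to infinity. A closed set $K$ is \emph{full} if $\Fill(K)=K$. For bounded sets these are the usual notions. Our main result is the following, where $\N=\{1,2,\dots\}$.

\begin{thm}\label{thm:main}
Let $U\subset\C$ be a domain, $D$ a bounded domain, and $\cN\subset\N$ an infinite set. The following are equivalent.
\begin{enumerate}[(a)]
\item There is an entire function $f$ for which $U$ is a wandering domain and
\[\{n\in\N: f^n(U)\subset D\}=\cN.\]
\item There is such a function in the class $\B$, with all iterates univalent on $U$, and with $f^n(U)\cap\overline D=\emptyset$ for all $n\in\N\setminus\cN$.
\item The set $\N\setminus\cN$ contains arbitrarily long blocks of consecutive integers, and
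\begin{equation}\label{eq:shape}
\partial U=\partial\Fill(U)\qquad\text{and}\qquad D\not\subset\Fill(U).
\end{equation}
\end{enumerate}
\end{thm}

Note that $U$ may be unbounded, and that $D$ is prescribed. The equality in \eqref{eq:shape} holds for all domains considered in \cite{PS}, and also for half-planes, strips, sectors and the exterior of a half-strip. The results of \cite{PS} on $(n_j)$, $(m_j)$ and on densities now take the following sharp form.

\begin{cor}\label{cor:times}
Let $U$ be a domain and $D$ a bounded domain satisfying \eqref{eq:shape}.
\begin{enumerate}[(a)]
\item Sequences $(n_j)$, $(m_j)$ of positive integers are the lengths of the successive stays of the wandering domain $U$ inside and outside $D$, for some entire function, if and only if $\sup_j m_j=\infty$. The function can be chosen in $\B$.
\item If $0\le\lambda\le\lambda'\le1$, then $U$ is a wandering domain of some $f\in\B$ for which $\{n:f^n(U)\subset D\}$ has lower density $\lambda$ and upper density $\lambda'$.
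\end{enumerate}
\end{cor}

We also obtain a description of all bounded wandering domains in $\B$. We know of no earlier construction in this class in which the shape is prescribed.

\begin{cor}\label{cor:B}
A bounded domain $U$ is a wandering domain of some $f\in\B$ if and only if $\partial U=\partial\Fill(U)$.
\end{cor}

The existence statements above come from a more general result, which allows any finite number of target sets.

\begin{thm}\label{thm:general}
Let $K\subsetneq\C$ be a non-empty full closed set, let $D_1,\dots,D_p$ be open sets, none of them contained in $K$, and let $D_0=\{z:|z|>\rho\}$, where $\rho>0$. Let $(s_n)_{n\in\N}$ be a sequence in $\{0,\dots,p\}$ containing arbitrarily long blocks of zeros. Then there is $f\in\B$ such that $f^n$ is injective on $K$ and
\[f^n(K)\subset D_{s_n},\quad\text{for all }n\in\N.\]
Moreover, $\partial K\subset J(f)$, and each component of $\interior K$ is an oscillating wandering domain of $f$.
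\end{thm}

Thus the wandering Lakes of Wada of \cite{MRW} occur in $\B$. U\v{c}akar \cite{Uca} asked whether a half-plane can be a wandering domain on which all iterates are univalent; Theorem~\ref{thm:general} shows that it can. He also asked whether the interior components of every closed set without bounded complementary components can be wandering domains. The theorem gives a positive answer whenever each complementary component contains a curve to infinity.

In Theorem~\ref{thm:general} the class $\B$ cannot be replaced by the functions with finite singular set. Nor can any growth condition, such as finite order, be added.

\begin{thm}\label{thm:growth}
For every increasing function $M\colon[0,\infty)\to(0,\infty)$ there is an infinite set $\cN\subset\N$, whose complement contains arbitrarily long blocks of consecutive integers, with the following property. There are no entire function $f$, domain $U$ and radii $\rho<\rho'$ such that $|f(z)|\le M(|z|)$ for all large $|z|$, while
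\[f^n(U)\subset D(0,\rho)\ \text{ for }n\in\cN,\qquad f^n(U)\cap D(0,\rho')=\emptyset\ \text{ for }n\in\N\setminus\cN.\]
\end{thm}

Our function has the form $f=\Phi\circ g$. The map $g\in\B$ sends $K$ injectively into a full compact set; this replaces the exponential map used for lifting in \cite{Uca}. The map $\Phi$ is built by induction, following the scheme of \cite{EL87,BT,MRW,PS}. To stay in $\B$, we take $\Phi$ to be a sum of functions with uniformly bounded singular sets that are large on disjoint regions.

\begin{remark}
The assumption that $\cN$ is infinite is used only to prove that (a) implies (c). It is needed there, since multiply connected wandering domains do not satisfy \eqref{eq:shape}. We do not decide whether visits of density one are possible for some function of finite order.
\end{remark}

\section{Preliminaries}
\subsection{Notation}
We write $D(a,r)$ for the open disc with centre $a$ and radius $r$, and $\D=D(0,1)$. ``Near $A$'' means on some neighbourhood of $A$. The operation $\Fill$ is monotone, $\Fill(A)$ is closed and full, and $\partial\Fill(A)\subset\partial\overline A$. Finite disjoint unions of full compact sets are full, and so are their homeomorphic images in $\C$. A \emph{tract} is a domain in $\C$ whose boundary in the sphere is a Jordan curve through $\infty$.

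\subsection{Dynamics}
The following is \cite[Main Theorem B]{DPU} for entire functions; see also \cite{PRW,Ye2}. We use it only for the negative statements of this paper.

\begin{thm}\label{thm:unbounded}
Every point in a wandering domain of an entire function has an unbounded orbit.
\end{thm}

We also need three standard facts \cite{Ber,EL92}. First, a non-constant entire function $f$ is a covering over $\C\setminus S(f)$, and $S(f)$ is the smallest closed set with this property. Hence
\begin{equation}\label{eq:comp}
S(f_1\circ f_2)\subset S(f_1)\cup\overline{f_1(S(f_2))},
\end{equation}
and $\B$ is closed under composition. Second, the \emph{blowing-up property}: if $f$ is transcendental and $V$ is an open set meeting $J(f)$, then each compact set that avoids one possible exceptional point lies in $f^n(V)$ for all large $n$. Third, in a periodic Fatou component an orbit converges to a cycle, or tends to infinity, or lies in a cycle of Siegel discs.

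\subsection{Approximation}
We call a full closed set $E$ an \emph{Arakelian set} if $\Fill(E\cup X)\setminus E$ is bounded for every compact set $X$. In that case $\Fill(E\cup X)$ is again an Arakelian set.

\begin{thm}[Arakelian; see \cite{RR}]\label{thm:arak}
A function that is continuous on an Arakelian set $E$ and holomorphic in its interior is a uniform limit on $E$ of entire functions.
\end{thm}

For compact $E$ this is Mergelyan's theorem, and polynomials suffice.

\begin{lem}[{\cite[Lemma 2.9]{MRW}}]\label{lem:nested}
Every full compact set is the intersection of a sequence of full compact sets, each bounded by finitely many disjoint Jordan curves and contained in the interior of the preceding one.
\end{lem}

We bound singular sets by the following observation.

\begin{lem}\label{lem:perturb}
Let $C,R>0$.
\begin{enumerate}[(a)]
\item If $\theta$ is holomorphic on $D(w,10C)$ and $|\theta-\id|\le C$, then $\theta$ is univalent on $D(w,5C)$, and $\theta(D(w,5C))\supset D(w,4C)$.
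\item Let $f$ be entire and non-constant. Suppose that whenever $|f(z)|>R$ there are $w\in\C$ and a holomorphic map $\varphi$ on $D(w,10C)$ with $\varphi(w)=z$ and $|f\circ\varphi-\id|\le C$. Then $S(f)\subset\overline{D(0,R)}$.
\end{enumerate}
\end{lem}
\begin{proof}
By Cauchy's estimate, $|\theta'-1|\le1/5$ on $D(w,5C)$. This and Rouch\'e's theorem give (a). In (b), apply (a) to $\theta=f\circ\varphi$. Then $\varphi\circ\theta^{-1}$ is a branch of $f^{-1}$ on $D(f(z),3C)$ that takes $f(z)$ to $z$. As the radius does not depend on $z$, every sufficiently small disc outside $\overline{D(0,R)}$ is evenly covered.
\end{proof}

The next lemma is a variant of the classical construction of entire functions by Cauchy integrals, which was developed for the class $\B$ in \cite{Rem}.

\begin{lem}\label{lem:tract}
There is an absolute constant $\kappa\in(0,1)$ with the following property. If $T$ is a tract and $D(c,r)\subset T$, then there is $\psi\in\B$ such that $S(\psi)\cup\psi(\C\setminus T)\subset\overline\D$, while on $D(c,\kappa r)$ the function $\psi$ is univalent and $|\psi|>1$.
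\end{lem}
\begin{proof}
Let $\mathcal S=\{w:|\arg(w+10)|<3\pi/4\}$. Fix a smooth function $\chi\colon\mathcal S\to[0,1]$ with bounded gradient, equal to $0$ within distance $1$ of $\partial\mathcal S$ and to $1$ at distance at least $3$ from it. Then $e^w\bar\partial\chi$ is bounded and integrable, and $\chi=1$ on the right half-plane $\mathbb H$.

Let $\varphi\colon\mathcal S\to T$ be any conformal isomorphism whose boundary extension fixes $\infty$. Put $\Psi=(\chi\cdot\exp)\circ\varphi^{-1}$ on $T$ and $\Psi=0$ elsewhere. Since $\varphi(\operatorname{supp}\chi)$ is closed in $\C$, the function $\Psi$ is smooth. Set
\[v(z)=\frac1\pi\int_\C\frac{\bar\partial\Psi(\zeta)}{z-\zeta}\,dA(\zeta)=\frac1\pi\int_{\mathcal S}e^w\,\bar\partial\chi(w)\,\frac{\varphi'(w)}{z-\varphi(w)}\,dA(w).\]
For $w\in\operatorname{supp}\chi$, let $t=\min\{1,|w-\varphi^{-1}(z)|\}$, with $t=1$ if $z\notin T$. Then $z\notin\varphi(D(w,t))$, so $|\varphi'(w)|/|z-\varphi(w)|\le4/t$ by Koebe's one-quarter theorem. Hence the integral converges absolutely, and $|v|\le C$ for an absolute constant $C\ge1$. As $\bar\partial v=\bar\partial\Psi$, the function $\psi_0=\Psi-v$ is entire. It satisfies
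\[|\psi_0-\exp\circ\varphi^{-1}|\le C\ \text{ on }\varphi(\mathbb H),\qquad|\psi_0|\le2C\ \text{ elsewhere}.\]
Being non-constant and bounded on an unbounded set, $\psi_0$ is transcendental. If $|\psi_0(z)|>12C$, then $w=\exp(\varphi^{-1}(z))$ has modulus greater than $11C$, and a branch of $\varphi\circ\log$ on $D(w,10C)$ is as required in Lemma~\ref{lem:perturb}(b). So $S(\psi_0)\subset\overline{D(0,12C)}$.

Now normalise $\varphi$ by $\varphi(\log(20C))=c$. By Lemma~\ref{lem:perturb}(a), $\psi_0$ is univalent on $\varphi(\log D(20C,5C))$, and $|\psi_0|\ge14C$ there. By the Schwarz lemma for $\varphi^{-1}\colon D(c,r)\to\mathcal S$, this set contains $D(c,\kappa r)$ for an absolute constant $\kappa$. Take $\psi=\psi_0/(12C)$.
\end{proof}

Runge's theorem with control of critical values is due to Bishop and Lazebnik \cite{BL}. We include a short proof of the weak form that we need.

\begin{lem}\label{lem:poly}
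Let $Q$ be a non-empty full compact set, let $h$ be holomorphic near $Q$ with $|h|<R$ on $Q$, and let $\eps>0$. Then there is a non-constant polynomial $P$ with $|P-h|<\eps$ on $Q$ whose critical values lie in $D(0,R)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:nested} we may assume that $Q$ is a finite disjoint union of closed Jordan domains. Join them by arcs to form a full continuum $X$, and extend $h$ continuously to $X$ with $|h|<R$. Mergelyan's theorem gives a polynomial $q$ with $|q-h|<\eps/2$ on $Q$ and $|q|<R'<R$ on a neighbourhood $V$ of $X$.

By Hilbert's lemniscate theorem, in its form for Fekete polynomials \cite[\S5.5]{Ran}, there is a polynomial $r$ with all zeros in $X$ such that $X\subset\Lambda=\{|r|<1\}\subset V$. Each component of $\Lambda$ contains a zero, so $\Lambda$ is connected. By the Riemann--Hurwitz formula it contains all critical points of $r$. Fix $t<1$ with $r'\ne0$ on $\{|r|\ge t\}$. On this set $|q'r/r'|\le m|r|^m$ for some integer $m$.

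Let $P=q+r^N$, with $N>m$ large. At a critical point of $P$ where $|r|\ge t$ we have $r^N=-q'r/(Nr')$. Thus $|r|^{N-m}\le m/N$, which gives $|r|<1$ and $|r|^N\le m/N$. At the other critical points, $|r|^N\le t^N$. So all critical points lie in $\Lambda$, and the critical values have modulus at most $R'+o(1)$ as $N\to\infty$. Finally, $r^N\to0$ uniformly on $Q$.
\end{proof}

\begin{lem}\label{lem:block}
Let $T$ be a tract, $D(c,r)\subset T$, and let $Q\subset D(c,\kappa r)$ be a full compact set. Let $h$ be holomorphic near $Q$ with $|h|<R$ on $Q$, and let $\eps>0$. Then there is $\beta\in\B$ such that
\[S(\beta)\subset D(0,R),\qquad|\beta-h|<\eps\ \text{ on }Q,\qquad|\beta|<\eps\ \text{ on }\C\setminus T.\]
\end{lem}
\begin{proof}
We may assume that $\eps<R$. Take $\psi$ from Lemma~\ref{lem:tract}. Apply Lemma~\ref{lem:poly} on the full compact set $\overline\D\cup\psi(Q)$, to the function equal to $0$ near $\overline\D$ and to $h\circ\psi^{-1}$ near $\psi(Q)$. By \eqref{eq:comp}, $\beta=P\circ\psi$ has the required properties.
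\end{proof}

\section{Proof of Theorem~\ref{thm:general}}
\subsection{Setting and idea of proof}
The first of the two propositions below deals with the geometry of $K$.

\begin{proposition}\label{prop:g}
Let $K\subsetneq\C$ be a non-empty full closed set, and let $K'$ be the union of $K$ and a finite set. Then there are $g\in\B$, a full compact set $L$ and an open set $V\supset K'$ such that $g$ is injective on $V$ and $V\cap g^{-1}(L)=K$.
\end{proposition}

The second deals with the dynamics. With $g$ fixed, we write
\[h^{[n]}=(h\circ g)^{n-1}\circ h,\quad\text{for }n\in\N,\]
so that $(h\circ g)^n=h^{[n]}\circ g$.

\begin{proposition}\label{prop:Phi}
Let $D_0,\dots,D_p$ and $(s_n)$ be as in Theorem~\ref{thm:general}. Let $g\in\B$ and let $L$ be a non-empty full compact set. Suppose that $a_0\in D_0,\dots,a_p\in D_p$ and $a_*\in\C$ are non-critical points of $g$ whose images are distinct and lie outside $L$. Then there are $\Phi\in\B$, a disc $A$, a number $R_0$ and integers $n_j\to\infty$ such that:
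\begin{enumerate}[(a)]
\item $\Phi(g(A))\subset A$;
\item $\Phi^{[n]}$ is injective on $L$ and $\Phi^{[n]}(L)\subset D_{s_n}$, for all $n\in\N$;
\item $\Phi^{[n_j]}\to\infty$ uniformly on $L$, while $\Phi^{[n_j+1]}(L)\subset D(0,R_0)$;
\item each point of $\partial L$ is a limit of points $w$ with $\Phi^{[n]}(w)\in A$ for some $n$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:general}, using Propositions~\ref{prop:g} and \ref{prop:Phi}]
The set $\C\setminus K$ is unbounded, so each $D_i\setminus K$ is open and non-empty. Choose distinct points $a_i\in D_i\setminus K$ and $a_*\notin K$. Apply Proposition~\ref{prop:g} with these as the finite set, then apply Proposition~\ref{prop:Phi}, and put $f=\Phi\circ g\in\B$. Note that $g(K)\subset L$ and $g(\partial K)\subset\partial L$.

By (b), $f^n$ is injective on $K$ and $f^n(K)\subset D_{s_n}$. By (c), orbits in $K$ are unbounded, so by (a) they avoid $A$. Montel's theorem gives $\interior K\subset F(f)$. Since $g$ is open, (a) and (d) show that each $z\in\partial K$ is a limit of points with bounded orbits. As $f^{n_j}(z)\to\infty$, it follows that $z\in J(f)$. Hence the components of $\interior K$ are Fatou components. By (c) their orbits are neither bounded nor escaping, so they are oscillating wandering domains.
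\end{proof}

\subsection{Proof of Proposition~\ref{prop:g}}
We cut the plane along one slit in each complementary component of $K$, and approximate the Riemann map of what remains. To preserve injectivity we approximate the logarithm of its derivative, a device familiar from the construction of holomorphic immersions \cite{GN}. We then clear a ray of singular values, and compose with a function from Lemma~\ref{lem:tract}.

Let $\Omega_1,\Omega_2,\dots$ be the finitely or countably many components of $\C\setminus K$. Each $\Omega_i$ contains a simple, locally polygonal curve to infinity $\gamma_i$. Passing to a tail, we may assume that $\gamma_i$ avoids $K'\cup D(0,i)$. Let $\gamma=\bigcup_i\gamma_i$. Then $\gamma\cup\{\infty\}$ is a locally connected continuum containing no Jordan curve. So $W=\C\setminus\gamma$ is a simply connected domain, and a conformal isomorphism $\varphi\colon\D\to W$ extends to a continuous map from $\overline\D$ to the sphere, with $\varphi(\partial\D)=\gamma\cup\{\infty\}$ \cite[Theorem 2.1]{Pom}. Let $\tau\colon W\to\D$ be the inverse map, and $z_0=\varphi(0)$.

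Choose an open set $V\supset K'$ with $\overline V\subset W$. Let $Z\subset\overline\D$ be the convex hull of the compact set $\varphi^{-1}(\overline V\cup\{\infty\})\cup\{0\}$, and put
\[E=\varphi(Z\cap\D).\]
Points of $\partial\D$ are extreme points of $\overline\D$, so $Z\cap\partial\D=\varphi^{-1}(\infty)$. Hence $E$ is closed, connected and unbounded, and $V\subset E\subset W$.

\begin{Claim}\label{cl:arak}
$E$ is an Arakelian set.
\end{Claim}
\begin{subproof}
We join each $z\notin E$ to infinity outside $E$. If $z\in\gamma$, follow its slit. If $z=\varphi(\zeta)\in W$, then the radial segment from $\zeta$ to $\partial\D$ avoids $Z$, since $Z$ is convex and contains $0$. Follow the image of this segment to a slit, and then follow the slit.

As $z\to\infty$ in $W$, we have $|\zeta|\to1$. The map $\varphi$ is uniformly continuous in the spherical metric, and each compact set meets only finitely many slits. So our curve avoids a given compact set $X$ once $|z|$ is large. Thus $\Fill(E\cup X)\setminus E$ is bounded.
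\end{subproof}

Call an entire function $g$ \emph{good} if
\[g(z_0)=0\qquad\text{and}\qquad e(g):=\sup_E\left|\frac{g'}{\tau'}-1\right|\le\frac12.\]
Theorem~\ref{thm:arak}, applied to $\log\tau'$, gives an entire function $u$ with $|e^u/\tau'-1|\le1/4$ on $E$. So $g_0(z)=\int_{z_0}^ze^{u(\zeta)}\,d\zeta$ is good, with $e(g_0)<1/2$.

\begin{Claim}\label{cl:good}
If $g$ is good, then $g$ is injective on $E$ and $|g|\le3/2$ there. Moreover, there is a full compact set $L'\subset D(0,2)$ with $E\cap g^{-1}(L')=K$.
\end{Claim}
\begin{subproof}
On the convex set $Z\cap\D$, the function $\eta=g\circ\varphi-\id$ is $\frac12$-Lipschitz, and $\eta(0)=0$. Extend $\eta$ to $Z$ by continuity, and to $\C$ by composing with the nearest point projection onto $Z$. The Lipschitz constant is unchanged, so $H=\id+\eta$ is a homeomorphism of $\C$, with $|H|\le3/2$ on $\overline\D$. Since $g=H\circ\tau$ on $E$, the first statement follows.

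Let $K^*=\varphi^{-1}(K\cup\{\infty\})$ and $L'=H(\Fill(K^*))$. Then $g(K)\subset L'$. If $z\in E\setminus K$, say $z\in\Omega_i$, join $z$ to $\gamma_i$ within $\Omega_i$ and stop at the first point $b\in\gamma_i$. The image under $\tau$ of this path avoids $K^*$, and accumulates at some $\zeta\in\partial\D$ with $\varphi(\zeta)=b$. A small disc around $\zeta$ avoids $K^*$ and meets $\C\setminus\overline\D$. Hence $\tau(z)\notin\Fill(K^*)$, and $g(z)\notin L'$.
\end{subproof}

We shall perturb good functions by high powers of the following functions.

\begin{Claim}\label{cl:r}
Let $X\ni z_0$ be a connected finite union of closed discs, let $Y=\Fill(E\cup X)$, and let $C$ be a compact set disjoint from $Y$. Then there is an entire function $r$, with no critical value of modulus one, such that $r(z_0)=0$, $r'/\tau'$ is bounded on $E$, $\sup_Y|r|<1$, and $|r|>1$ on $C$.
\end{Claim}
\begin{subproof}
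We may assume that $C\ne\emptyset$. As $Y$ is connected and unbounded, the components of its complement are simply connected. Let $G_1,\dots,G_k$ be those that meet $C$. In each $G_l$ choose a closed Jordan domain $C_l\supset C\cap G_l$ with smooth boundary, and let $\alpha_l$ be a shortest segment from $Y$ to $C_l$. Put $Y'=Y\cup\bigcup_l(\alpha_l\cup C_l)$. By Janiszewski's theorem $G_l\setminus(\alpha_l\cup C_l)$ is connected, and it contains a curve to infinity because $G_l$ does. So $Y'$ is full. As $Y'\setminus E$ is bounded, $Y'$ is an Arakelian set.

Choose a continuous function $\mu$ on $Y'$ that vanishes on $Y\cup\bigcup_lC_l$ and satisfies $\int_{\alpha_l}\mu e^u\,dz=3$ for each $l$. For $\eps>0$, Theorem~\ref{thm:arak} gives an entire function $\nu$ with $|\nu-\mu|<\eps$ on $Y'$. Let $r$ be the primitive of $\nu e^u$ that vanishes at $z_0$. Then $r'/\tau'$ is bounded on $E$.

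Points of $E\cup X$ can be joined to $z_0$ within $E\cup X$ by paths on which $\int|e^u|\,|dz|$ is uniformly bounded; in $E$, use the images under $\varphi$ of radial segments. So $r=O(\eps)$ on $E\cup X$. The same holds on $Y$ by the maximum principle, since $Y\setminus E$ is bounded. Hence $r=3+O(\eps)$ on each $C_l$. Take $\eps$ small, and multiply $r$ by a constant close to $1$ so that none of its countably many critical values has modulus one.
\end{subproof}

Let $\Sigma_0=\emptyset$ and $d_0=0$. For $n\ge1$, let $\Sigma_n$ be the rectangle $\{2\le\Re w\le n+2,\ |\Im w|\le1\}$, and $d_n$ its diameter. We say that $z$ is \emph{$n$-bad} for $g$ if
\[g(z)\in\Sigma_n\qquad\text{and}\qquad|g'(z)|\le1.\]
Suppose that $g(z)\in\Sigma_n$ and that $\overline{D(z,d_n)}$ contains no $n$-bad point. Then the branch of $g^{-1}$ taking $g(z)$ to $z$ continues along every segment in $\Sigma_n$ starting at $g(z)$, because its derivative stays below $1$ in modulus. So this branch is holomorphic near $\Sigma_n$. We call its image of $\Sigma_n$ the \emph{sheet} through $z$. The sheet is a continuum in $\overline{D(z,d_n)}$, and it is relatively open in $g^{-1}(\Sigma_n)$.

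By Claim~\ref{cl:arak} we can choose radii $t_0>|z_0|$ and $t_{n+1}>t_n+2d_n+2$ such that
\begin{equation}\label{eq:radii}
\Fill\bigl(E\cup\overline{D(0,t_n+2d_n+2)}\bigr)\setminus E\subset D(0,t_{n+1}).
\end{equation}
Let $\mathcal A_n=\{z:t_n\le|z|\le t_{n+1}\}$.

\begin{Claim}\label{cl:step}
Let $n\ge0$, and let $g$ be good, with $e(g)<1/2$ and with no $n$-bad point in $\mathcal A_n$. Then $g$ is a uniform limit on $D(0,t_n+1)$ of good functions $\tilde g$ with $e(\tilde g)<1/2$ that have no $n$-bad point in $\mathcal A_n$ and no $(n+1)$-bad point in $\mathcal A_{n+1}$.
\end{Claim}
\begin{subproof}
Every point of $g^{-1}(\Sigma_n)$ on the circle $|z|=t_n+d_n+1$ lies in a sheet, and by compactness finitely many sheets cover these points. Let $X_0$ be the union of these sheets and the closed disc bounded by the circle. Then $X_0$ is a continuum, and $g^{-1}(\Sigma_n)\setminus X_0$ is closed. Cover $X_0$ by finitely many open discs of radius less than $1$, centred on $X_0$, whose closures avoid this closed set. Let $X$ be the union of their closures, and $Y=\Fill(E\cup X)$.

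We have $\partial Y\subset E\cup\partial X$, and $|g|\le3/2$ on $E$. So $\partial Y$ avoids $g^{-1}(\Sigma_n)$. Also $Y\cap\mathcal A_{n+1}\subset E$, by \eqref{eq:radii}. Therefore
\[C=\bigl((\mathcal A_n\cap g^{-1}(\Sigma_n))\setminus Y\bigr)\cup\bigl(\mathcal A_{n+1}\cap g^{-1}(\Sigma_{n+1})\bigr)\]
is compact and disjoint from $Y$. Take $r$ from Claim~\ref{cl:r}, and let $\tilde g=g+r^N$. As $N\to\infty$, we have $r^N\to0$ uniformly on $Y\supset D(0,t_n+1)$, and $(r^N)'/\tau'\to0$ uniformly on $E$. So $\tilde g$ is good and $e(\tilde g)<1/2$, for large $N$.

Suppose that, for some $k\in\{n,n+1\}$ and infinitely many $N$, the function $\tilde g$ has a $k$-bad point $z_N\in\mathcal A_k$. Passing to a subsequence, let $z_N\to z$. Both sequences
\[r(z_N)^N\qquad\text{and}\qquad Nr(z_N)^{N-1}r'(z_N)\]
are bounded. The first shows that $|r(z)|\le1$, so $z\notin C$. Moreover $r(z_N)^N\to0$. This is clear if $|r(z)|<1$, and if $|r(z)|=1$ it follows from the second bound, since then $r'(z)\ne0$. Hence $g(z)\in\Sigma_k$. As $z\notin C$, we conclude that $k=n$ and $z\in Y$. But then $|r(z)|<1$, so the second sequence tends to zero and $|g'(z)|\le1$. Thus $z\in\mathcal A_n$ is $n$-bad for $g$, a contradiction.
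\end{subproof}

Starting from $g_0$, use Claim~\ref{cl:step} to pass from $g_n$ to $g_{n+1}$, for each $n\ge0$. Having no $n$-bad point in $\mathcal A_n$ is an open condition for uniform convergence on $D(0,t_{n+1}+1)$, and $g_{n+1}$ satisfies it. So, if the errors are small enough, $(g_n)$ converges locally uniformly to a good function $g_\infty$ that satisfies this condition for every $n$. Since the rectangles increase, all $n$-bad points of $g_\infty$ lie in $D(0,t_n)$.

It follows that $g_\infty$ has only finitely many critical values in $\Sigma_n$. It has no asymptotic value in $\interior\Sigma_n$, since a tail of the asymptotic curve would lie in a single sheet. Hence $S(g_\infty)\cap\interior\Sigma_n$ is finite for every $n$. So there is $y_0\in(-1,1)$ such that the ray $\{x+iy_0:x\ge3\}$ avoids the closed set $S(g_\infty)$.

Let $T$ be a tract formed by $D(0,2/\kappa)$ and a neighbourhood of this ray, so thin that $T\cap S(g_\infty)$ is bounded. Lemma~\ref{lem:tract} gives $\psi\in\B$ that is univalent on $D(0,2)$ and bounded outside $T$, hence bounded on $S(g_\infty)$. By \eqref{eq:comp}, $g=\psi\circ g_\infty$ belongs to $\B$. By Claim~\ref{cl:good}, the proposition holds with this $g$ and $L=\psi(L')$. \qed

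\subsection{Proof of Proposition~\ref{prop:Phi}}
Short stretches of $(s_n)$ are followed using expanding maps on finitely many discs. Near the end of a long block of zeros, the orbit travels far out through a fixed tract $T_0$ and lands where $\Phi$ is still free to be chosen. From there it is sent back by a strong contraction.

Choose closed discs $B_i\subset D_i$ centred at $a_i$, and an open disc $A$ centred at $a_*$. We take them so small that $g$ is univalent near each of $B_0,\dots,B_p,\overline A$, and their images are disjoint from each other and from $L$. Let $Q_0$ be the union of these images. By Lemma~\ref{lem:nested}, choose full compact sets $L_j$, $j\ge0$, with
\[L_0\cap Q_0=\emptyset,\qquad L_{j+1}\subset\interior L_j,\qquad\bigcap_jL_j=L.\]
For $j\ge1$, let $P_j$ be a finite $1/j$-dense subset of $\partial L_{j-1}$. Each point of $\partial L$ is then a limit of points $w_j\in P_j$.

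Fix $r_1$ such that $W_1=D(0,\kappa r_1)$ contains $Q_0\cup L_0$. Define pairwise disjoint tracts
\[T_1=\{\Im w>-r_1\},\qquad T_j=\{\Re w>0,\ |\Im w+r_1+2j+1|<1\}\quad(j=0,2,3,\dots).\]
Each compact set meets only finitely many of them. By Lemma~\ref{lem:tract} there is $\beta_0\in\B$ with $S(\beta_0)\cup\beta_0(\C\setminus T_0)\subset\overline\D$.

\begin{Claim}\label{cl:ladder}
There is $R_0>\rho$ with the following property. Let $h$ be holomorphic on $T_0$, with $|h-\beta_0|\le1$. Then every $y$ with $|y|\ge R_0$ has a non-critical preimage $y'$ under $h\circ g$ such that $g(y')\in T_0$ and $\rho<|y'|\le|y|/2$.
\end{Claim}
\begin{subproof}
Let $G=\beta_0\circ g\in\B$. Choose $R_1>1$ such that $D(0,R_1)$ contains $S(G)$ and $G(\overline{D(0,\rho)})$. By \cite[\S2]{EL92} there is a univalent map $\varphi$ on $\{\Re\zeta>\log R_1\}$ with $G\circ\varphi=\exp$. At each point $z$ of its image, $|G(z)|>R_1$, so $|z|>\rho$ and $g(z)\in T_0$. By Koebe's growth theorem, $|\varphi(\zeta)|=O(|\zeta|^2)$ as $\Re\zeta\to\infty$ with $|\Im\zeta|\le4$.

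For large $|y|$, take a branch of the logarithm on $D(y,10)$ with $|\Im\log|\le4$. Lemma~\ref{lem:perturb}(a), applied to $h\circ g\circ\varphi\circ\log$ with $C=1$, gives a non-critical preimage $y'$ of $y$ in the image of $\varphi$. It satisfies $|y'|=O((\log|y|)^2)$, uniformly in $h$.
\end{subproof}

Increase $R_0$ so that $D(0,R_0)$ contains $\overline A$ and all $B_i$. Define $h_0$ near $Q_0$ by requiring that $h_0\circ g$ is an affine map of each $B_i$ onto $\overline{D(0,2R_0)}$, and is the constant $a_*$ on $\overline A$. By Rouch\'e's theorem there is $\delta\in(0,1)$ such that, if $h$ is holomorphic near $Q_0$ and $|h-h_0|\le\delta$ on $Q_0$, then $h(g(A))\subset A$, and each point of $D(0,R_0)$ has a non-critical preimage under $h\circ g$ in each $\interior B_i$. We call such a function \emph{admissible} if it is also holomorphic on $T_0$, with $|h-\beta_0|\le1$ there.

\begin{Claim}\label{cl:route}
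Let $h$ be admissible, $n\ge0$ and $|y|>R_0$. Then there are $m>n+1$ and an orbit $x_{n+1},\dots,x_m=y$ of $h\circ g$ such that $|x_{n+1}|<R_0$ and $x_k\in D_{s_k}$ for all $k$. Moreover, for $k<m$, the point $x_k$ is not critical for $h\circ g$, and $g(x_k)\in T_0\cup\interior Q_0$.
\end{Claim}
\begin{subproof}
Apply Claim~\ref{cl:ladder} repeatedly, starting from $y$, until a point of modulus less than $R_0$ is reached, say after $l$ steps. All of these $l+1$ points lie in $D_0$. Choose $m>n+l+1$ with $s_{m-l}=\dots=s_m=0$, and label the points $x_m,\dots,x_{m-l}$. For $k=m-l-1,\dots,n+1$ in turn, let $x_k$ be a non-critical preimage of $x_{k+1}$ in $\interior B_{s_k}$.
\end{subproof}

For $j\ge2$ the open set $g^{-1}(T_j)$ is unbounded, so it contains a non-critical point $y_j$ of $g$ with $|y_j|>R_0+j$. Choose $r_j$ with $D(g(y_j),r_j)\subset T_j$, and put $W_j=D(g(y_j),\kappa r_j)$. Let $O_j\subset\{|z|>R_0+j\}$ be a disc around $y_j$ that $g$ maps univalently into $W_j$.

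Put $R=2R_0+3$, $\eps_0=\delta$ and $n_1=0$. For $j\ge1$ we construct a number $\eps_j\in(0,\eps_{j-1}/2]$, an integer $n_{j+1}>n_j$ and a function $\beta_j\in\B$ with
\begin{equation}\label{eq:beta}
S(\beta_j)\subset D(0,R),\qquad|\beta_j|<\eps_j\ \text{ on }\C\setminus T_j.
\end{equation}
We do this so that $h=\Phi_j:=\beta_0+\dots+\beta_j$ is admissible and satisfies:
\begin{enumerate}[(i)]
\item $h^{[n]}$ is univalent near $L_j$ and $h^{[n]}(L_j)\subset D_{s_n}$, for $1\le n\le n_{j+1}$;
\item $g(h^{[n]}(L_j))\subset T_0\cup\dots\cup T_j$, for $1\le n<n_{j+1}$;
\item $h^{[n_j+1]}(L_j)\subset D(0,R_0)$ and $h^{[n_{j+1}]}(L_j)\subset O_{j+1}$;
\item $h^{[n_j+1]}(P_j)\subset A$.
\end{enumerate}

Let $j\ge1$, and suppose that the earlier steps are complete. Put $\Gamma_1=\id$, and $\Gamma_j=g\circ\Phi_{j-1}^{[n_j]}$ if $j\ge2$. By (i) and (iii), $\Gamma_j$ is univalent near $L_{j-1}$ and maps it into $W_j$. Choose a full compact neighbourhood $L_j'\subset\interior L_{j-1}$ of $L_j$, and let $Q_j'=\Gamma_j(L_j')$. Let $Q_j''\subset W_j$ be a union of small disjoint closed discs, centred at the points of $\Gamma_j(P_j)$ and disjoint from $Q_j'\cup Q_0$. Set
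\[Q_1=Q_0\cup Q_1'\cup Q_1'',\qquad Q_j=Q_j'\cup Q_j''\quad(j\ge2).\]
Then $Q_j$ is a full compact subset of $W_j$.

We define a model map $\phi_j$ near $X_j=T_0\cup\dots\cup T_{j-1}\cup Q_j$. Let $\phi_j=\Phi_{j-1}$ on $T_0\cup\dots\cup T_{j-1}$, where $\Phi_0=\beta_0$. If $j=1$, also let $\phi_1=h_0$ near $Q_0$. The map defined so far is admissible. Apply Claim~\ref{cl:route} to it, with $n=n_j$ and $y=y_{j+1}$, and put $n_{j+1}=m$. Complete the definition by
\[\phi_j(w)=\begin{cases}x_{n_j+1}+tw,&w\text{ near }Q_j',\\ a_*,&w\text{ near }Q_j'',\end{cases}\]
where $t>0$ is small.

By (ii) at the previous step, $\phi_j^{[n]}=\Phi_{j-1}^{[n]}$ near $L_{j-1}$ for $1\le n\le n_j$. Hence $\phi_j^{[n_j+1]}=\phi_j\circ\Gamma_j$ near $L_j\cup P_j$. This map sends $P_j$ to $a_*$, and sends $L_j$ univalently into a disc of radius $O(t)$ around $x_{n_j+1}$. For small $t$, the next iterates are univalent on this disc and stay close to the orbit given by Claim~\ref{cl:route}. So $h=\phi_j$ satisfies (i)--(iv), and $|\phi_j|\le2R_0$ on $Q_j$.

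In checking (i)--(iv), $\phi_j$ is evaluated only on a compact subset of $\interior X_j$. Compositions depend continuously on their factors, and univalence near a compact set persists under small perturbations on a neighbourhood. So there is $\eps_j\le\eps_{j-1}/2$ such that
\begin{equation}\label{eq:stable}
\text{every entire $h$ with $|h-\phi_j|\le2\eps_j$ on $X_j$ satisfies (i)--(iv).}
\end{equation}

By \eqref{eq:beta} we have $|\Phi_{j-1}|\le2$ on $T_j$, so $|\phi_j-\Phi_{j-1}|<R$ on $Q_j$. Lemma~\ref{lem:block} gives $\beta_j\in\B$ satisfying \eqref{eq:beta} that approximates $\phi_j-\Phi_{j-1}$ on $Q_j$ to within $\eps_j$. Then $|\Phi_j-\phi_j|<\eps_j$ on $X_j$, so $\Phi_j$ satisfies (i)--(iv). It is admissible because $|\Phi_j-\phi_1|\le2\eps_1\le\delta$ on $X_1\supset T_0\cup Q_0$. This completes the induction.

By \eqref{eq:beta}, the series $\Phi=\sum_{j\ge0}\beta_j$ converges locally uniformly. As $X_j$ avoids $T_k$ for $k>j$, we have $|\Phi-\phi_j|\le2\eps_j$ on $X_j$. So $\Phi$ is admissible, which gives (a). By \eqref{eq:stable} it satisfies (i)--(iv) for every $j$, which gives (b), (c) and (d).

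It remains to check that $\Phi\in\B$. We have $|\Phi-\beta_j|\le2$ on $T_j$, and $|\Phi|\le2$ outside all the tracts. In particular, the non-constant function $\Phi$ is transcendental. Suppose that $|\Phi(z)|>R+22$. Then $z\in T_j$ for some $j$, and $w=\beta_j(z)$ satisfies $|w|>R+20$. So there is a branch $\varphi$ of $\beta_j^{-1}$ on $D(w,20)$ with $\varphi(w)=z$. On its image $|\beta_j|>1$, so this image lies in $T_j$ and $|\Phi\circ\varphi-\id|\le2$. By Lemma~\ref{lem:perturb}(b), $S(\Phi)$ is bounded. \qed

\section{Proofs of Theorem~\ref{thm:main} and its corollaries}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that (c) holds, and let $K=\Fill(U)$. As $\partial U=\partial K$, the domain $U$ is a component of $\interior K$. Apply Theorem~\ref{thm:general} with $p=1$, $D_1=D$, $\rho>\sup_D|z|$, and $(s_n)$ the indicator function of $\cN$. This gives (b), and (b) clearly implies (a).

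Now assume (a). By Sullivan's theorem, $f$ is transcendental. If $\N\setminus\cN$ contains no block of $m$ consecutive integers, then for $n\ge m$ the set $f^n(U)$ lies in the bounded set $\bigcup_{i<m}f^i(D)$. This contradicts Theorem~\ref{thm:unbounded}.

Fix $n\in\cN$, and let $L=\Fill(f^n(U))$, a full compact set. By the maximum principle, the iterates $f^{k-n}$, with $k\in\cN$ and $k>n$, are uniformly bounded on $L$. As $\cN$ is infinite, the blowing-up property shows that $\interior L\subset F(f)$. Since $\partial U\subset J(f)$, we obtain
\begin{equation}\label{eq:bdry}
f^n(\partial U)\subset\partial L.
\end{equation}
Next we show that
\begin{equation}\label{eq:fill}
f^n(\Fill(U))\subset L.
\end{equation}
If $f^n(z)\notin L$, choose a simple polygonal curve to infinity in $\C\setminus L$ that starts at $f^n(z)$. Take a maximal lift of it under $f^n$, starting at $z$ and choosing any branch at critical points. Such a lift tends to infinity, whether or not it covers the whole curve. It avoids $\overline U$, and so $z\notin\Fill(U)$.

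By \eqref{eq:bdry}, \eqref{eq:fill} and the open mapping theorem, every point of $\partial U$ is a limit of points outside $\Fill(U)$. So $\partial U\subset\partial\Fill(U)$, and the reverse inclusion always holds.

Finally, suppose that $D\subset\Fill(U)$. Then $L\subset\Fill(D)\subset\Fill(U)$, and \eqref{eq:fill} gives $f^n(L)\subset L$. So orbits in $U$ are bounded, again contradicting Theorem~\ref{thm:unbounded}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:times}]
Part (a) is a special case of Theorem~\ref{thm:main}. For (b), start with any set of lower density $\lambda$ and upper density $\lambda'$. For each $k\ge2$, remove the integers in $[k^3,k^3+k]$ and add $k^3-1$. The densities are unchanged, and Theorem~\ref{thm:main} applies to the new set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Sufficiency follows from Theorem~\ref{thm:main}. Conversely, let $U$ be a bounded wandering domain of $f\in\B$, and put $L_n=\Fill(f^n(U))$. Then $f^n(L_0)\subset L_n$ and $\partial L_n\subset f^n(\partial U)\subset J(f)$.

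Suppose that $\partial U$ meets $\interior L_0$. By the blowing-up property, and since $L_n$ is full, any given disc lies in $L_n$ for all large $n$. Fix $m$. For large $n$ we have $L_n\not\subset L_m$, so $f^n(U)\not\subset L_m$. As $f^n(U)$ is connected and avoids $\partial L_m$, it is disjoint from $L_m$. Hence $f^n\to\infty$ on $U$. But no orbit in the Fatou set of a function in $\B$ tends to infinity \cite[Theorem 1]{EL92}.
\end{proof}

\section{Proof of Theorem~\ref{thm:growth}}
We identify subsets of $\N$ with elements of the compact space $\{0,1\}^\N$. For $k\in\N$, let $\mathcal E_k$ be the set of sequences $(s_n)$ with the following property. There are an entire function $f$ with $|f(z)|\le k+M(|z|)$ on $\C$, a point $c$ with $|c|\le k$, and $\rho\in[0,k]$ such that, on $D(c,1/k)$,
\[|f^n|\le\rho\ \text{ if }s_n=1,\qquad|f^n|\ge\rho+1/k\ \text{ if }s_n=0.\]
By Montel's theorem, $\mathcal E_k$ is closed.

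Suppose that $\mathcal E_k$ has an interior point. Then it contains a sequence $(s_n)$ that is not eventually periodic and whose blocks of zeros have bounded length. The iterates of the corresponding function $f$ are uniformly bounded on $D(c,1/k)$. So $c$ is a Fatou point with a bounded orbit, and by Theorem~\ref{thm:unbounded} its Fatou component is eventually periodic. Hence the orbit of $c$ converges to a cycle or enters a cycle of Siegel discs.

It follows that there is $q\in\N$ such that, for each $i$, the set of accumulation points of $(f^{qn+i}(c))_n$ is a point or a Jordan curve. This also holds if $f$ is affine or constant. Being connected, this set lies in just one of $\{|z|\le\rho\}$ and $\{|z|\ge\rho+1/k\}$. So $(s_n)$ is eventually periodic, a contradiction.

Thus every $\mathcal E_k$ is nowhere dense. The sequences with infinitely many ones and arbitrarily long blocks of zeros form a dense $G_\delta$ set. By Baire's theorem, one of them lies in no $\mathcal E_k$, and the corresponding set $\cN$ has the required property. \qed

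\end{document}
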